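\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\title{Toric supervarieties of arbitrary odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{abstract}
We describe the categories of quasinormal and of normal toric supervarieties by decorated fans, for every supertorus and in every odd dimension. In general each cone carries a subgroup and finitely many left ideals in Clifford algebras. In the normal case only the rays are decorated; we put their decorations in normal form and show that a single bracket condition decides which ones can be combined. We also list the smooth affine toric supervarieties.
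\end{abstract}

\maketitle

\section{Introduction}

Normal toric varieties and their morphisms are encoded by fans. Jankowski \cite{J1} began the study of the corresponding objects in supergeometry, where the torus is replaced by a supergroup whose even part is a central torus. His main theorem identifies the category of quasinormal toric supervarieties \emph{with one odd dimension} with a category of fans decorated by monomial ideals. Here quasinormal means that the underlying variety is normal.

The closest work in higher odd dimension is the sequel \cite{J2}, which treats toric supervarieties that are normal in the sense of Serre's conditions $(R_1)$ and $(S_2)$. It gives a bijection with decorated fans under an additional hypothesis called $(HR_1)$. It gives an equivalence of categories under the stronger ``large orbits'' hypothesis, that the odd codimension of every orbit is at most its even codimension. The categorical statement is left open there even for $(HR_1)$ supervarieties.

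In this paper we remove the restriction on the odd dimension in \cite{J1}, and both hypotheses of \cite{J2}.
\begin{itemize}
\item Theorem \ref{Main} is an equivalence between decorated fans and all toric supervarieties that are covered by stable affine open sets. This class contains every quasinormal and every normal toric supervariety. The decorations are finite and uniquely determined. Both their axioms and the conditions on morphisms are finite lists of inclusions.
\item Theorem \ref{Smooth} lists the smooth affine toric supervarieties.
\item Theorem \ref{Normal} makes the normal case explicit. Each ray $\rho$ carries an odd subspace $W_\rho$ and, when $W_\rho$ is abelian, a filtration obtained by solving a sequence of linear systems. The only condition relating different rays is that $[W_\rho,W_{\rho'}]$ lie in the span of any cone containing $\rho$ and $\rho'$.
\end{itemize}
We also determine exactly when flags of subspaces suffice as decorations in the normal case, and we show that normal does not imply quasinormal.

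It is observed in \cite{J2} that the isomorphism problem is wild, so the decorations necessarily have continuous parameters; Examples \ref{AllIdeals} and \ref{Wild} exhibit them. We do not treat supervarieties without a stable affine cover, such as the nodal cubic. These are neither normal nor quasinormal, and the same restriction is made in the classical theory of non-normal toric varieties \cite{GT}.

The description of supertorus modules by Clifford algebras is standard \cite{GSS}. Proposition \ref{Slice} is an analogue of Luna's slice theorem \cite{Luna}. Working weight by weight, and ray by ray under an $(S_2)$ condition, follows Klyachko \cite{Klyachko}, Perling \cite{Perling} and \cite{J2}. Our gaps are modelled on those of numerical semigroups and on standard pairs \cite{STV}.

\subsection{Structure of paper}
Section \ref{Tori} collects facts about supertori, and Section \ref{Affine} treats affine charts. In Section \ref{Fans} we define decorated fans and prove the equivalence. Section \ref{NormalSection} is devoted to the smooth and normal cases, and Section \ref{Geometry} gives some consequences.

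\section{Algebraic supertori}\label{Tori}

We work over $\CC$. All subspaces, ideals and modules are $\ZZ/2\ZZ$-graded, and $X_0$ denotes the reduced scheme underlying a superscheme $X$. For toric varieties we follow \cite{CLS}. We write $\tau\le\sigma$ for faces, $\tau<\sigma$ for proper faces, $\CC\sigma$ for the complex span of a cone, and $T_\sigma$ for the subtorus with Lie algebra $\CC\sigma$.

\subsection{Clifford algebras}
A \textbf{supertorus} is an affine algebraic supergroup $T$ such that $T_0$ is a central torus. It is determined by the cocharacter lattice $N$ of $T_0$, the odd part $V$ of $\Lie T$, and the quadratic map
\[ q:V\to N_\CC,\qquad q(v)=\tfrac12[v,v]. \]
Let $M=N^*$. A homomorphism $\phi:T\to T'$ is a pair $(\bar\phi,a)$ of a lattice map $\bar\phi:N\to N'$ and a linear map $a:V\to V'$ with $\bar\phi_\CC\circ q=q'\circ a$.

A closed subgroup $H\subseteq T$ is a pair $(H_0,W)$, where $H_0\subseteq T_0$ is a closed subgroup, possibly disconnected, and $W\subseteq V$ is a subspace with $q(W)\subseteq\Lie H_0$. Let $M_H$ be the character group of $H_0$. For $m\in M_H$ put $q_m=\langle m,q(\cdot)\rangle$, a quadratic form on $W$, and let $C_H(m)$ be its Clifford algebra, with relations $w^2=q_m(w)$. There are superalgebra maps
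\[ \Delta:C_H(m'+m'')\to C_H(m')\otimes C_H(m''),\qquad w\mapsto w\otimes1+1\otimes w. \]
We use the same letter for a character and its restrictions. If $L=(L_0,W')$ is a closed subgroup of $H$, then $C_H(m)$ is a free right $C_L(m)$-module with a basis containing $1$. Hence
\begin{equation}\label{Free}
C_H(m)I\cap C_L(m)=I\quad\text{for every left ideal } I\subseteq C_L(m).
\end{equation}

Groups act on their coordinate rings by left translation. We need the following standard facts; see \cite{Koszul, CCF} for the first and \cite{MZ, MT} for quotients.
\begin{enumerate}[label=(F\arabic*)]
\item Let $\CC[H]_m$ consist of the $f$ with $f(th)=m(t)f(h)$ for $t\in H_0$. The pairing with the enveloping algebra identifies $\CC[H]_m$ with $C_H(m)^*$. Evaluation at the identity $e$ is pairing with $1$, multiplication is dual to $\Delta$, and pullback by a homomorphism is dual to the induced map of Clifford algebras. Submodules of $\CC[H]_m$ are the annihilators of left ideals. As an $M_H$-graded superalgebra, $\CC[H]\cong\CC[M_H]\otimes\Lambda W^*$.
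\item The quotient $H/L$ is smooth and affine, and $H\to H/L$ is an $L$-torsor. The space $\CC[H/L]_m$ is $(C_H(m)W')^\perp\neq0$ if $m$ is trivial on $L_0$, and is zero otherwise. By descent, taking the fiber at the base point is an equivalence from $H$-equivariant $\CC[H/L]$-modules to $L$-modules.
\item If $H_0$ and $L_0$ are connected, then complements to $L_0$ in $H_0$ and to $W'$ in $W$ give a section of this torsor and a graded isomorphism $\CC[H/L]\cong\CC[H_0/L_0]\otimes\Lambda(W/W')^*$.
\end{enumerate}

\subsection{Induction}
For an $H$-submodule $B\subseteq\CC[H]$, let $\Ind B$ be the largest $T$-submodule of $\CC[T]$ whose restriction to $H$ lies in $B$.

\begin{lemma}\label{Induction}
\begin{enumerate}
\item Let $m\in M$. If $B_m=I^\perp$, then $(\Ind B)_m=(C_T(m)I)^\perp$, and this space restricts onto $B_m$.
\item If a $T$-submodule $A\subseteq\CC[T]$ is closed under multiplication by $\CC[T/H]$, then $A=\Ind(A|_H)$.
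\item $\Ind B$ is closed under multiplication by $\CC[T/H]$, and it is a subalgebra if $B$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (F1) and \eqref{Free}. Part (c) follows from maximality, since $\CC[T/H]$ restricts to constants. For (b), the equivariant $\CC[T/H]$-module $\CC[T]$ has fiber $\CC[H]$. Its subobjects $A\subseteq\Ind(A|_H)$ have the same fiber, so they coincide by (F2).
\end{proof}

\section{Affine toric supervarieties}\label{Affine}

\begin{definition}
A \textbf{toric supervariety} is a separated superscheme $X$ of finite type with an action of a supertorus $T$ and a closed base point, such that the stabilizer $K$ of this point has $K_0=1$ and the orbit map $T/K\to X$ is a schematically dense open immersion. A \textbf{morphism} is a homomorphism $\phi:T\to T'$ together with a $\phi$-equivariant map $X\to X'$ preserving base points. This map is determined by $\phi$.
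\end{definition}

The case $K=1$ is the setting of \cite{J1}, while \cite{J2} allows generic stabilizers. Nothing is lost by assuming $K_0=1$, as $K_0$ is central and acts trivially. We write $\fk\subseteq V$ for the Lie superalgebra of $K$, so $q(\fk)=0$.

\subsection{Stable subalgebras}
For a $T$-stable subalgebra $A\subseteq\CC[T]$, put $S(A)=\{m\in M\mid A_m\neq0\}$. Call $f\in\CC[T]_m$ \textbf{monic} if it is even and $f(e)=1$. A monic function agrees with the character $m$ modulo nilpotents, so it is a unit of $\CC[T]$.

\begin{lemma}\label{Stable}
Let $A\subseteq\CC[T]$ be a stable subalgebra.
\begin{enumerate}
\item Every nonzero $A_m$ contains a monic element. Thus $S(A)$ is a monoid, and $A$ modulo its nilradical is $\CC[S(A)]$.
\item Suppose $S(A)$ lies in the cone $\gamma$ generated by $u_1,\dots,u_r\in S(A)$, and let $f_i\in A_{u_i}$ be monic. Then $R_\gamma=\bigoplus_{m\in\gamma}\CC[T]_m$ is a finite $\CC[f_1,\dots,f_r]$-module. In particular $A$ is finitely generated.
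\item If $S(A)$ is a group, then $A=\CC[T/H]$ for a unique closed subgroup $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The annihilator of $A_m$ is a proper graded left ideal, so it does not contain $1$.

(b) Filter $R_\gamma\cong\CC[\gamma\cap M]\otimes\Lambda V^*$ by exterior degree. On the associated graded module $f_i$ acts as the character $u_i$, so Gordan's lemma gives finiteness. The submodule $A$ is then finite too.

(c) By (b), $Z=\Spec A$ is of finite type. Let $H$ be the stabilizer of the image of $e$. The monomorphism $T/H\to Z$ is an isomorphism on reduced schemes by (a). It is therefore finite, and a finite monomorphism is a closed immersion by Nakayama's lemma. So the inclusion $A\subseteq\CC[T/H]$ is surjective. Finally, $H$ is recovered as a fiber of $T\to Z$.
\end{proof}

Suppose $\Lie H_0=\CC\sigma$ for a strongly convex rational polyhedral cone $\sigma$. Each $m\in M_H$ defines a linear function on $\sigma$. We call $m$ \textbf{positive} if this function is nonnegative and not identically zero. Only finitely many positive characters take a given value at a given point of the relative interior of $\sigma$.

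\begin{proposition}\label{Slice}
Let $A$ be a stable subalgebra such that $S(A)$ generates the cone $\check\sigma$. There is a unique pair $(H,B)$ with $A=\Ind B$, where $\Lie H_0=\CC\sigma$ and $B\subseteq\CC[H]$ is a stable subalgebra spanned by $1$ and functions of positive weight. Moreover $\bigoplus_{m\in\sigma^\perp}A_m=\CC[T/H]$.
\end{proposition}
\begin{proof}
The monoid $S(A)\cap\sigma^\perp$ generates the vector space $\sigma^\perp$ as a cone, so it is a lattice of full rank there. By Lemma \ref{Stable}(c) and (F2), $\bigoplus_{m\in\sigma^\perp}A_m=\CC[T/H]$ with $\Lie H_0=\CC\sigma$. Take $B=A|_H$ and apply Lemma \ref{Induction}(b). Conversely, for any pair as in the statement, Lemma \ref{Induction}(a) gives the last formula and $B=A|_H$. This proves uniqueness.
\end{proof}

\subsection{Charts}
We call $X$ \textbf{locally linear} if it is covered by $T_0$-stable affine open sets, and \textbf{quasinormal} if $X_0$ is normal. We call it \textbf{normal} if it is smooth in codimension one and, on every open set, functions extend across closed subsets of codimension at least two. The latter is equivalent to $(R_1)$ and $(S_2)$, by the Hartogs criterion in \cite[\S3.2]{J2}. In all cases the normalization of $X_0$ is $\nu:X_\Sigma\to X_0$ for a fan $\Sigma$, by Sumihiro's theorem \cite{Sumihiro}.

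\begin{lemma}\label{LocLin}
Quasinormal and normal toric supervarieties are locally linear.
\end{lemma}
\begin{proof}
It suffices to show that $\nu$ is bijective. Indeed, the sets $\nu(X_\sigma)$ are then open, and affine by Chevalley's theorem, and affineness depends only on the underlying variety \cite[\S3.2]{J1}.

Only the normal case needs an argument. Let $j:X'\to X$ be the smooth locus, so $\OO_X=j_*\OO_{X'}$. Let $Y$ be the spectrum of the henselization of the even part of $\OO_{X,p}$ at a closed point $p$. By flat base change, the preimage $Y'\subseteq Y$ of $X'$ has the same functions as $Y$, so it is connected. The pullback of $\nu$ to $Y$ is the disjoint union of the henselizations of $X_\Sigma$ at the points above $p$. Each of these meets the preimage of $Y'$, and over $Y'$ the pulled-back map is a homeomorphism. So there is only one point above $p$.
\end{proof}

\begin{definition}
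A \textbf{system of charts} on $\Sigma$ is a family of finitely generated stable subalgebras $A^\sigma\subseteq\CC[T]$, for $\sigma\in\Sigma$, such that $S(A^\sigma)$ generates the cone $\check\sigma$, $S(A^{\{0\}})=M$, and
\[ A^\sigma[f^{-1}]=A^{\sigma\cap u^\perp}\quad\text{for every monic } f\in A^\sigma_u. \]
We write $U_\sigma=\Spec A^\sigma$.
\end{definition}

\begin{lemma}\label{Charts}
Locally linear toric supervarieties for $T$ correspond to fans with a system of charts.
\end{lemma}
\begin{proof}
A nonempty stable affine open set $U$ contains the open orbit, so $\OO(U)$ is a stable subalgebra of $\CC[T]$. We have $\nu^{-1}(U)=X_\sigma$ for some $\sigma\in\Sigma$, and $\sigma$ determines $U$. Put $A^\sigma=\OO(U)$. Its weights generate $\check\sigma$ by Lemma \ref{Stable}(a). Inverting a monic element of weight $u$ gives the stable affine open set belonging to $\sigma\cap u^\perp$. Since the sets $U$ cover $X$, every cone occurs.

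Conversely, the $U_\sigma$ glue along the $U_{\sigma\cap\sigma'}$. The open set $U_{\{0\}}$ is schematically dense, and it equals $T/K$ with $K_0=1$ by Lemma \ref{Stable}(c). To check separatedness, choose $u\in M\cap\check\sigma\cap(-\check\sigma')$ cutting out $\sigma\cap\sigma'$ in both cones. After scaling $u$, there are monic $f\in A^\sigma_u$ and $f'\in A^{\sigma'}_{-u}$. As $ff'-1$ is nilpotent, $f^{-1}\in\CC[f,f']$. Hence $A^\sigma$ and $A^{\sigma'}$ generate $A^{\sigma\cap\sigma'}$.
\end{proof}

\section{Decorated fans}\label{Fans}

\subsection{The decorations}
Let $\Sigma$ be a fan in $N_\RR$. Suppose given closed subgroups $H_\sigma=(D_\sigma,W_\sigma)$ of $T$ such that
\begin{enumerate}[label=(D\arabic*)]
\item $\Lie D_\sigma=\CC\sigma$, $D_{\{0\}}=1$, and $H_\tau\subseteq H_\sigma$ for $\tau\le\sigma$.
\end{enumerate}
Concretely, $H_\sigma$ is specified by a sublattice of finite index in $\sigma^\perp\cap M$ and a subspace $W_\sigma$ with $q(W_\sigma)\subseteq\CC\sigma$. Write $M_\sigma$ and $C_\sigma(m)$ for $M_{H_\sigma}$ and $C_{H_\sigma}(m)$, and let $P_\sigma\subseteq M_\sigma$ be the set of positive characters.

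Suppose also given, for each $\sigma$, a finite set $G_\sigma\subseteq P_\sigma$ of \textbf{gaps} and a left ideal $I_\sigma(m)\subseteq C_\sigma(m)$ for each gap $m$. By induction on $\dim\sigma$, we put
\[ I^\partial_\sigma(m)=\sum_{\tau<\sigma}C_\sigma(m)I_\tau(m) \]
and extend the notation to the remaining $m\in M_\sigma$ by
\[
I_\sigma(m)=\begin{cases}
I^\partial_\sigma(m)&\text{if } m\in P_\sigma\setminus G_\sigma,\\
C_\sigma(0)W_\sigma&\text{if } m=0,\\
C_\sigma(m)&\text{if } m\notin P_\sigma\cup\{0\}.
\end{cases}
\]

\begin{definition}
These data, together with $T$ and $\Sigma$, form a \textbf{decorated fan} if for every cone $\sigma$ and every gap $m\in G_\sigma$:
\begin{enumerate}[label=(D\arabic*), start=2]
\item $I_\sigma(m)\supsetneq I^\partial_\sigma(m)$.
\item If $m=m'+m''$ with $m',m''\in P_\sigma$, then
\[ \Delta I_\sigma(m)\subseteq I_\sigma(m')\otimes C_\sigma(m'')+C_\sigma(m')\otimes I_\sigma(m''). \]
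\end{enumerate}
\end{definition}

These are finitely many conditions, and none of them refers to gluing or to finite generation.

Given a decorated fan, put $B^\sigma=\bigoplus_m I_\sigma(m)^\perp\subseteq\CC[H_\sigma]$ and $A^\sigma=\Ind B^\sigma$. By Lemma \ref{Induction}(a), we have $A^\sigma_m=0$ for $m\notin\check\sigma$, and $A^\sigma_m=\CC[T/H_\sigma]_m$ for $m\in\sigma^\perp$. For $m\in\check\sigma\setminus\sigma^\perp$, the same lemma and \eqref{Free} give
\begin{equation}\label{Gap}
A^\sigma_m\subseteq\bigcap_{\tau<\sigma}A^\tau_m,\quad\text{with equality if and only if } m|_{D_\sigma}\notin G_\sigma .
\end{equation}
In particular $A^\sigma\subseteq A^\tau$ for $\tau\le\sigma$.

\begin{lemma}\label{Deep}
Let $u\in\check\sigma\cap M$ and $\tau=\sigma\cap u^\perp$, and suppose $u$ is trivial on $D_\tau$. Then for every $m\in M$ we have $A^\sigma_{m+ku}=A^\tau_{m+ku}$ for $k\gg0$.
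\end{lemma}
\begin{proof}
We induct on $\dim\sigma$ and may assume $\tau<\sigma$. If $m\notin\check\tau$, both sides vanish. Otherwise, for large $k$ the weight $m_k=m+ku$ lies in $\check\sigma\setminus\sigma^\perp$. It does not restrict to a gap, because $G_\sigma$ is finite and $u$ has infinite order in $M_\sigma$. Thus $A^\sigma_{m_k}=\bigcap_{\pi<\sigma}A^\pi_{m_k}$.

For $\pi<\sigma$ we have $\pi\cap u^\perp=\pi\cap\tau$, and $u$ is trivial on $D_{\pi\cap\tau}$. By induction, $A^\pi_{m_k}=A^{\pi\cap\tau}_{m_k}\supseteq A^\tau_{m_k}$ for large $k$. Since $\tau$ is one of the faces $\pi$, the intersection equals $A^\tau_{m_k}$.
\end{proof}

\begin{proposition}\label{Objects}
The construction above is a bijection from decorated fans to fans with a system of charts.
\end{proposition}
\begin{proof}
Start with a decorated fan. We show by induction on $\dim\sigma$ that $A^\sigma$ is an algebra. It contains $\CC[T/H_\sigma]$ and is a module over it, so we need only consider $A^\sigma_{m'}A^\sigma_{m''}$ for $m',m''\in\check\sigma\setminus\sigma^\perp$. If $m'+m''$ does not restrict to a gap, use \eqref{Gap} and the inductive hypothesis. If it does, then (D3) says $B^\sigma_{m'}B^\sigma_{m''}\subseteq B^\sigma$. The $T$-submodule $A^\sigma_{m'}A^\sigma_{m''}$ therefore restricts into $B^\sigma$, and so lies in $A^\sigma$.

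Every lattice point of $\check\sigma$ has a positive multiple $u$ as in Lemma \ref{Deep}. Then $A^\sigma_{ku}=\CC[T/H_\tau]_{ku}\ne0$ for large $k$. So $S(A^\sigma)$ generates $\check\sigma$, and $A^\sigma$ is finitely generated by Lemma \ref{Stable}(b). Also $S(A^{\{0\}})=M$, since $D_{\{0\}}=1$.

Now let $f\in A^\sigma_u$ be monic and $\tau=\sigma\cap u^\perp$. Then $f\in A^\tau_u=\CC[T/H_\tau]_u$, so $u$ is trivial on $D_\tau$ and $f^{-1}\in A^\tau$. For $g\in A^\tau_m$, Lemma \ref{Deep} gives $f^kg\in A^\sigma$ for large $k$. Hence $A^\sigma[f^{-1}]=A^\tau$, and we have a system of charts.

Conversely, start with a system of charts. Let $(H_\sigma,B^\sigma)$ be the pair attached to $A^\sigma$ by Proposition \ref{Slice}, and let $I_\sigma(m)$ be the annihilator of $B^\sigma_m$. For $\tau\le\sigma$, the inclusion $A^\sigma\subseteq A^\tau$ gives $\CC[T/H_\sigma]\subseteq\CC[T/H_\tau]$, and (D1) follows. By Lemma \ref{Induction}(a) and \eqref{Free} it also gives $I_\sigma(m)\supseteq I^\partial_\sigma(m)$. Let $G_\sigma$ be the set of $m\in P_\sigma$ for which this inclusion is strict. Then (D2) holds, and (D3) holds because $B^\sigma$ is an algebra.

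It remains to show that $G_\sigma$ is finite. Choose monic $f_i\in A^\sigma$ whose weights $u_i$ generate $\check\sigma$. By Lemma \ref{Stable}(b),
\[ Q=\Big(R_{\check\sigma}\cap\bigcap_{\tau<\sigma}A^\tau\Big)\Big/A^\sigma \]
is a finite $\CC[f_1,\dots,f_r]$-module. If $u_i\notin\sigma^\perp$, then $A^\sigma[f_i^{-1}]$ is one of the $A^\tau$, so a power of $f_i$ kills $Q$. If $u_i\in\sigma^\perp$, then $u_i$ is trivial on $D_\sigma$. So the weights of $Q$ have finite image in $M_\sigma$, and this image contains $G_\sigma$.

The two constructions are mutually inverse by the uniqueness in Proposition \ref{Slice}.
\end{proof}

\subsection{Morphisms}

\begin{definition}
A \textbf{morphism of decorated fans} is a homomorphism $\phi=(\bar\phi,a):T\to T'$ such that for every $\sigma\in\Sigma$:
\begin{enumerate}[label=(M\arabic*)]
\item $\bar\phi_\RR(\sigma)$ lies in a cone of $\Sigma'$. Let $\sigma'$ be the smallest such cone.
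\item $\phi(H_\sigma)\subseteq H_{\sigma'}$.
\item $a(I_\sigma(\phi^*m))\subseteq I_{\sigma'}(m)$ for every $m\in P_{\sigma'}$ with $\phi^*m\in G_\sigma$.
\end{enumerate}
In (M3), $a$ denotes the induced map $C_\sigma(\phi^*m)\to C_{\sigma'}(m)$.
\end{definition}

Since $\bar\phi_\RR(\sigma)$ meets the relative interior of $\sigma'$, the map $\phi^*$ sends $P_{\sigma'}$ to $P_\sigma$ with finite fibers. So (M3) is a finite list of conditions.

\begin{proposition}\label{Morphisms}
A homomorphism $\phi$ extends to a morphism of the associated toric supervarieties if and only if it is a morphism of decorated fans.
\end{proposition}
\begin{proof}
We first show that $\phi$ extends if and only if (M1) holds and
\begin{equation}\label{Pull}
\phi^*A^{\sigma'}\subseteq A^\sigma\quad\text{for all }\sigma.
\end{equation}
These conditions give equivariant maps $U_\sigma\to U_{\sigma'}$, which glue. Conversely, suppose $\phi$ extends. The preimage of some chart $U_\pi$ meets the closed orbit of $U_\sigma$. Being open and stable, it contains $U_\sigma$. So $\phi^*A^\pi\subseteq A^\sigma$, whence $\bar\phi_\RR(\sigma)\subseteq\pi$ and $\sigma'\le\pi$. Write $A^{\sigma'}=A^\pi[f^{-1}]$ with $f$ monic. Then $\phi^*f$ is monic with weight in $\sigma^\perp$, so it is a unit of $A^\sigma$. This gives \eqref{Pull}.

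In the weights belonging to $(\sigma')^\perp$, condition \eqref{Pull} says $\phi^*\CC[T'/H_{\sigma'}]\subseteq\CC[T/H_\sigma]$, which is equivalent to (M2). Assume this, and let $m\in\check\sigma'\setminus(\sigma')^\perp$. By Lemma \ref{Induction}(a), the $T$-module $\phi^*A^{\sigma'}_m$ restricts on $H_\sigma$ to $\phi^*B^{\sigma'}_m$. So it lies in $A^\sigma$ exactly when $a(I_\sigma(\phi^*m))\subseteq I_{\sigma'}(m)$.

Thus (M3) is necessary, and it gives \eqref{Pull} in the weights that pull back to gaps. For the other weights, induct on $\dim\sigma$. For $\tau<\sigma$ we have $\tau'\le\sigma'$, so $\phi^*A^{\sigma'}\subseteq\phi^*A^{\tau'}\subseteq A^\tau$, and \eqref{Gap} finishes the proof.
\end{proof}

In particular, morphisms of decorated fans are closed under composition.

\begin{theorem}\label{Main}
The category of locally linear toric supervarieties is equivalent to the category of decorated fans. The category of quasinormal toric supervarieties is equivalent to the full subcategory in which every $D_\sigma$ is connected and $I_\sigma(m)\ne C_\sigma(m)$ for every $m$ in the Hilbert basis of $P_\sigma\cup\{0\}$.
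\end{theorem}
\begin{proof}
The first statement combines Lemma \ref{Charts} with Propositions \ref{Objects} and \ref{Morphisms}. By Lemma \ref{Stable}(a), $U_\sigma$ is quasinormal exactly when $S(A^\sigma)=\check\sigma\cap M$. By Lemma \ref{Induction}(a), this means that $D_\sigma$ is connected and $B^\sigma_m\neq0$ for all $m\in P_\sigma$. Since the weights form a monoid, it suffices to test the Hilbert basis. Lemma \ref{LocLin} shows that all quasinormal toric supervarieties arise.
\end{proof}

\begin{example}
Let $V=\CC v$, $c=q(v)$ and $K=1$. The algebra $C_T(m)$ has a nonzero proper left ideal only if $\langle m,c\rangle=0$, and then this ideal is $\CC v$. In the quasinormal case, the characters $m\in\check\sigma$ with $I_\sigma(m)=0$ span the monomial ideal $J^\sigma\supseteq J^\sigma_c$ of \cite{J1}.
\end{example}

\begin{example}\label{AllIdeals}
No smaller class of ideals can serve as decorations. Take $N=\ZZ$, any quadratic space $(V,q)$, and any nonzero proper left ideal $I$ in its Clifford algebra. For $\rho=\RR_{\ge0}$ put $K=1$, $H_\rho=T$, $G_\rho=\{1\}$ and $I_\rho(1)=I$. Condition (D3) is vacuous, so we obtain a toric supervariety with underlying variety $\mathbb A^1$.
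\end{example}

\section{Normal toric supervarieties}\label{NormalSection}

\subsection{The smooth affine case}
Let $H=(H_0,W)\supseteq K$ be a connected closed subgroup of $T$, and put $E=(W/\fk)^*$. The \textbf{linear part} of $f\in\CC[H/K]_m$ is its restriction to $W\subseteq C_H(m)$, an element of $E$.

If $q_m$ vanishes on $W$, then $C_H(m)=\Lambda W$ and $m$ extends to a character $x^m$ of $H$. In that case $\CC[H/K]_m=x^m\Lambda E$, and $w\in W$ acts, up to sign, by the contraction $\partial_w$ on $\Lambda E$.

\begin{definition}
A \textbf{smooth system} on $H$ consists of a basis $e_1,\dots,e_n$ of $M_H$ and functions of the following kinds.
\begin{itemize}
\item For each $i$ with $q_{e_i}=0$, the function $y_i=x^{e_i}$.
\item For each $i$ with $q_{e_i}\neq0$, a basis $y_i,\eta_i$ of the $(1|1)$-dimensional module $(C_H(e_i)W_i)^\perp$, with $y_i$ monic and $\eta_i$ odd. Here $W_i\supseteq\fk$ is a hyperplane of $W$ on which $q_{e_i}$ vanishes.
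\item Functions $\zeta_j=x^{d_j}\theta_j$ for $j=1,\dots,k$, where $0\ne d_j\in\sum_i\NN e_i$, $q_{d_j}=0$, and $\theta_j\in\Lambda E$ is odd.
\end{itemize}
We require that:
\begin{enumerate}[label=(\roman*)]
\item The linear parts of the $\eta_i$ and $\zeta_j$ form a basis of $E$.
\item Each $x^{d_j}\partial_w\theta_j$ is a polynomial in the $y_i$, the $\eta_i$, and the $\zeta_l$ with $l<j$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{Smooth}
The smooth affine toric supervarieties with open orbit $T/K$ are exactly the superschemes $\Spec\Ind B$, where $B$ is generated by a smooth system on a connected closed subgroup $H\supseteq K$. The algebra $B$ is free on these generators.
\end{theorem}
\begin{proof}
For connected $H$ and a stable subalgebra $B\subseteq\CC[H]$, the section in (F3) gives $\Spec\Ind B\cong T/H\times\Spec B$. Under this identification $T/K$ corresponds to $T/H\times H/K$.

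Let $B$ be generated by a smooth system. It is stable by (ii). By (i) and (F3), the map from the free algebra $\CC[y_i^{\pm1},\eta_i,\zeta_j]$ to $\CC[H/K]$ induces an isomorphism on the associated graded algebras for the odd ideals, so it is an isomorphism. Thus $\Spec B$ is an affine superspace with $H/K$ as an open subset, and $\Spec\Ind B$ is a smooth toric supervariety.

Conversely, let $\Spec A$ be smooth, and write $A=\Ind B$ as in Proposition \ref{Slice}. The underlying variety is normal, so $H$ is connected, and hence $B$ is smooth. Since $B=\CC\oplus B_+$ is positively graded, it is free on homogeneous lifts of a basis of the $H$-module $B_+/B_+^2$. Modulo nilpotents, $\CC[S(B)]$ is therefore a polynomial ring on the even generators. Their weights form a basis $e_i$ of $M_H$, with $S(B)=\sum\NN e_i$. In particular $B_{e_i}\cap B_+^2=0$, and the even part of $B_{e_i}$ is a line.

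If $q_m\ne0$, some $w\in W$ acts invertibly on the weight $m$ part of $B_+/B_+^2$, so that part has equal even and odd dimensions. It follows that there is exactly one odd generator in each weight $e_i$ with $q_{e_i}\neq0$, and that all other odd generators have weights $d_j$ with $q_{d_j}=0$.

Suppose $q_{e_i}\ne0$. The annihilator $I$ of $B_{e_i}$ has codimension $(1|1)$, so $W_i=W\cap I$ has codimension at most one in $W$. It contains $\fk$, and it is isotropic because $1\notin I$. So $W_i$ is a hyperplane, and $I=C_H(e_i)W_i$ by dimension. Suppose instead $q_{e_i}=0$. Then $B_{e_i}$ is nonzero and closed under contractions, so it contains $x^{e_i}$.

Condition (i) holds because $H/K$ is open in $\Spec B$. Finally, order the $\zeta_j$ by total degree in the $e_i$. An even monomial of weight $d_j$ that involves an odd generator involves at least two, and each then has smaller total degree than $d_j$. This gives (ii).
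\end{proof}

\subsection{Decorations of rays}
For $J=\{j_1<\dots<j_r\}$ we write $\xi_J=\xi_{j_1}\cdots\xi_{j_r}$, similarly $\theta_J$, and $d(J)=\sum_{j\in J}d_j$.

\begin{definition}
Let $\xi_1,\dots,\xi_k$ be a basis of a vector space $E$, and let $1\le d_1\le\dots\le d_k$ be integers. Choose $\theta_i=\xi_i+p_i\in\Lambda E$ successively so that:
\begin{enumerate}[label=(T\arabic*)]
\item $p_i$ is a linear combination of monomials $\xi_J$ with $|J|$ odd and $\max_{j\in J}d_j<d_i<d(J)$.
\item Every $\partial p_i/\partial\xi_j$ lies in $\Span\{\theta_J\mid J\subseteq\{1,\dots,i-1\},\ d(J)\le d_i\}$.
\end{enumerate}
The filtration $F_d=\Span\{\theta_J\mid d(J)\le d\}$, $d\geq 0$, of $\Lambda E$ is called a \textbf{tower} on $E$. Its \textbf{flag} consists of the spaces $E_d=\Span\{\xi_i\mid d_i\le d\}$ of linear parts of elements of $F_d$.
\end{definition}

Once $p_1,\dots,p_{i-1}$ are chosen, the conditions on $p_i$ are homogeneous and linear. In particular, every partial choice can be completed.

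\begin{definition}
A \textbf{ray datum} for $\rho$ is a subspace $W_\rho\supseteq\fk$ of $V$ of one of two types:
\begin{itemize}
\item[(Q)] $\dim W_\rho/\fk=1$ and $0\neq q(W_\rho)\subseteq\CC\rho$;
\item[(A)] $q(W_\rho)=0$, together with a tower $F^\rho$ on $(W_\rho/\fk)^*$.
\end{itemize}
We put $H_\rho=(T_\rho,W_\rho)$ and identify $P_\rho$ with $\ZZ_{>0}$. For $d>0$ we put $I_\rho(d)=C_\rho(d)\fk$ in type (Q), and $I_\rho(d)=(F^\rho_d)^\perp\subseteq\Lambda W_\rho$ in type (A). Thus type (Q) has no gaps, and the gaps in type (A) are the integers $0<d<d_1+\dots+d_k$.
\end{definition}

\begin{proposition}\label{Rays}
The decorations of a ray $\rho$ for which $U_\rho$ is smooth are exactly those given by ray data. For every basis adapted to its flag, a tower arises from exactly one sequence $p_1,\dots,p_k$.
\end{proposition}
\begin{proof}
Apply Theorem \ref{Smooth} with $n=1$. If $q(W_\rho)\neq0$, then no $\zeta_j$ can occur. A smooth system then exists exactly when $\dim W_\rho/\fk=1$, and comparing dimensions gives $B_d=\CC[H_\rho/K]_d$ for $d>0$. This is type (Q).

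Suppose $q(W_\rho)=0$. A tower gives the smooth system $x,x^{d_1}\theta_1,\dots,x^{d_k}\theta_k$. Conversely, let $B=\bigoplus x^dF_d$ be generated by a smooth system with weights $d_1\le\dots\le d_k$. Then $\dim F_d=\#\{J\mid d(J)\le d\}$, and the linear parts of $F_d$ form a space $E_d$ of dimension $\#\{i\mid d_i\le d\}$.

Take any basis $\xi_i$ adapted to this flag, and any odd $\theta_i\in F_{d_i}$ with linear parts $\xi_i$. The lowest term of $\theta_J$ is $\xi_J$. Counting dimensions, the $\theta_J$ with $d(J)\le d$ form a basis of $F_d$, and
\[ \Lambda E=F_d\oplus\Span\{\xi_J\mid d(J)>d\}. \]
So there is exactly one $\theta_i\in F_{d_i}$ such that $p_i=\theta_i-\xi_i$ involves only monomials with $d(J)>d_i$. This $\theta_i$ is odd, and its linear part lies in $E_{d_i}$ and hence equals $\xi_i$. We use these $\theta_i$ from now on.

The derivatives of $\theta_i$ are even elements of $F_{d_i}$. They are therefore combinations of products $\theta_J$ with $d(J)\le d_i$ and $d_j<d_i$ for all $j\in J$, which gives (T2). By induction on $i$, these products lie in $\Lambda E_{d_i-1}$. The monomials of $p_i$ have degree at least three, so every variable occurring in $p_i$ occurs in one of its derivatives. Hence $p_i\in\Lambda E_{d_i-1}$, which gives (T1).
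\end{proof}

\subsection{The general case}

\begin{definition}
A \textbf{ray-decorated fan} consists of a supertorus $T$, a subspace $\fk\subseteq V$ with $q(\fk)=0$, a fan $\Sigma$, and a ray datum for each ray, such that
\begin{equation}\label{Bracket}
[W_\rho,W_{\rho'}]\subseteq\CC\sigma\quad\text{whenever $\rho,\rho'$ are rays of }\sigma\in\Sigma.
\end{equation}
Put $W_\sigma=\fk+\sum_{\rho\le\sigma}W_\rho$, $H_\sigma=(T_\sigma,W_\sigma)$, and $I_\sigma(m)=\sum_{\rho\le\sigma}C_\sigma(m)I_\rho(m)$ for $m\in P_\sigma$.

A \textbf{morphism} is a homomorphism $(\bar\phi,a)$ that satisfies (M1), has $a(\fk)\subseteq\fk'$, and meets the following conditions for each ray $\rho$. Here $u_\rho$ is the primitive generator of $\rho$, and $\pi\in\Sigma'$ is the smallest cone containing $\bar\phi(u_\rho)$.
\begin{enumerate}[label=(\roman*)]
\item $a(W_\rho)\subseteq W_\pi$.
\item If $\rho$ has type (A), then $a\big((F^\rho_d)^\perp\big)\subseteq I_\pi(m)$ for each of the finitely many $m\in P_\pi$ with $d=\langle m,\bar\phi(u_\rho)\rangle<d_1+\dots+d_k$.
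\end{enumerate}
\end{definition}

Condition \eqref{Bracket} already appears for the large-orbit supervarieties of \cite{J2}.

\begin{theorem}\label{Normal}
The category of normal toric supervarieties is equivalent to the category of ray-decorated fans.
\end{theorem}
\begin{proof}
By Lemma \ref{LocLin} and Theorem \ref{Main}, we must decide which decorated fans give a normal $X$. The smooth locus is open and stable, so $X$ is smooth in codimension one exactly when all $U_\rho$ are smooth. By Proposition \ref{Rays}, this means that the rays carry ray data. Assume this. Then \eqref{Bracket} follows from (D1), so $H'_\sigma=(T_\sigma,\sum_{\rho\le\sigma}W_\rho)$ is a subgroup of $T$ for $\sigma\ne\{0\}$.

The union of the charts of cones of dimension at most one is smooth, and its complement has codimension at least two. Hence $X$ is normal exactly when
\[ A^\sigma=\bigcap_{\rho\le\sigma}A^\rho\quad\text{whenever }\dim\sigma\ge2. \]
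Both sides vanish in weights outside $\check\sigma$. In the weights of $\sigma^\perp$ the right side is $\CC[T/H'_\sigma]$ by (F2), so equality there means $H_\sigma=H'_\sigma$. In the remaining weights, \eqref{Gap} and induction on $\dim\sigma$ show that equality means $G_\sigma=\varnothing$. In that case $I_\sigma(m)=\sum_{\rho\le\sigma}C_\sigma(m)I_\rho(m)$.

Conversely, given a ray-decorated fan, decorate each cone of dimension at least two by $H'_\sigma$, with no gaps. Then (D1) holds, and (D2) and (D3) are vacuous on these cones. This gives the correspondence on objects.

For morphisms, $H_\sigma$ is generated by $K$ and the $H_\rho$, so (M2) reduces to $a(\fk)\subseteq\fk'$ and (i). Only rays of type (A) have gaps, so (M3) is (ii).
\end{proof}

The $(HR_1)$ toric supervarieties of \cite{J2} are normal, so Theorem \ref{Normal} describes their morphisms in particular. If all $p_i$ vanish and $w_i\in W_\rho$ are dual to the $\xi_i$, then (ii) asks simply that $a(w_J)\in I_\pi(m)$ whenever $d(J)>\langle m,\bar\phi(u_\rho)\rangle$.

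\section{The geometry of toric supervarieties}\label{Geometry}

\subsection{When flags suffice}

\begin{corollary}
Fix $T$ and $K$, with $N\ne0$. The following are equivalent:
\begin{enumerate}
\item Every normal toric supervariety with open orbit $T/K$ is determined, as an embedding of $T/K$, by its fan, the spaces $W_\rho$, and the flags of its towers.
\item Every subspace $W\supseteq\fk$ with $q(W)=0$ has $\dim W/\fk\le3$.
\end{enumerate}
In particular, (a) holds in odd dimension at most three.
\end{corollary}
\begin{proof}
A monomial allowed by (T1) has $|J|\ge3$ and $J\subseteq\{1,\dots,i-1\}$. So (b) forces all $p_i$ to vanish. If (b) fails, choose $W$ with $q(W)=0$ and $\dim W/\fk=4$. Take weights $(1,1,1,2)$ and $p_4=c\,\xi_1\xi_2\xi_3$ for $c\in\CC$. By Proposition \ref{Rays}, these are distinct towers with the same flag.
\end{proof}

\begin{example}\label{Wild}
Take $r$ weights equal to $1$ and $s$ weights equal to an even number $d$. Conditions (T1) and (T2) say exactly that $p_1=\dots=p_r=0$ and that $p_{r+1},\dots,p_{r+s}\in\Lambda^{d+1}E_1$. The towers with this flag are therefore parameterized by $s$-tuples of alternating $(d+1)$-forms in $r$ variables. This is an instance of the wildness noted in \cite{J2}.
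\end{example}

\subsection{Normality and quasinormality}

\begin{example}
Let $N=\ZZ u_1\oplus\ZZ u_2$, $V=\CC v_1\oplus\CC v_2$, $q(sv_1+tv_2)=st\,u_1$ and $\fk=0$. Let $\sigma$ be the positive quadrant. Decorate the ray through $u_i$ by $\CC v_i$, with the tower of weight $d_1=2$. Condition \eqref{Bracket} holds, so $U_\sigma$ is normal. For $m=(1,0)$, the ideal $I_\sigma(m)$ contains $v_1$ and $v_2$, and hence $v_1v_2+v_2v_1=1$. By Theorem \ref{Main}, $U_\sigma$ is not quasinormal.
\end{example}

The assertion in \S3.2 of the arXiv version of \cite{J2}, that a normal supervariety has normal underlying variety, therefore needs a further hypothesis. In the example, the character $m$ is regular on the underlying variety of the smooth locus, but does not lift to the smooth locus itself. For normal toric supervarieties, the exact condition is the Hilbert basis test of Theorem \ref{Main}.

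\subsection{Completions}

\begin{corollary}
Every locally linear toric supervariety $X$ is a stable open subset of a complete one, which can be taken normal if $X$ is normal.
\end{corollary}
\begin{proof}
By \cite{Sumihiro}, $\Sigma$ is a subfan of a complete fan. Star-subdivide the cones outside $\Sigma$ at interior lattice points, in order of decreasing dimension. Each new cone $\sigma$ then has a unique maximal face $\tau$ belonging to $\Sigma$. Decorate $\sigma$ by $H_\sigma=T_\sigma H_\tau$, with no gaps. This is a decorated fan, and Theorem \ref{Main} gives the completion. The new rays have type (A) with $W_\rho=\fk$, so Theorem \ref{Normal} gives the last claim.
\end{proof}

\end{document}
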